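\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\Table}{\textnormal{\textsc{Table}}}

\begin{document}

\title{Submodular Maximization under Exact Budgets and\\ Fully Polynomial Approximation with a Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study monotone submodular maximization under a knapsack constraint together with a fixed number of linear equations with polynomially bounded integer coefficients.
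  For any fixed $\delta>0$, we give a polynomial-time $(1/2-\delta)$-approximation algorithm that satisfies all the constraints exactly.
  For coverage functions and sums of budget-additive functions, we obtain the ratio $1-1/\ee-\delta$, which is optimal up to $\delta$.
  Earlier polynomial-time algorithms with a constant ratio violate the constraints.

  As a consequence, a function of curvature $c$ can be maximized under a knapsack constraint within $1-(1/2+\delta)c-\epsilon$ in time polynomial in both $n$ and $1/\epsilon$.
  For coverage functions, and hence for budget allocation, the ratio is $1-(1/\ee+\delta)c-\epsilon$.
  We also prove that the ratio $1-c/\ee-\epsilon$, which Yoshida attained in time exponential in $\poly(1/\epsilon)$, cannot be attained with $\poly(n,1/\epsilon)$ value queries, even with randomization.
  This separates the knapsack constraint from the matroid constraint.
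\end{abstract}

\section{Introduction}

This paper is about submodular maximization when some budgets must be met exactly.
The input consists of a monotone submodular function $g:2^E\to\bbR_+$, weights $w:E\to[0,1]$, integer vectors $a:E\to\bbZ^d$, and a target $b\in\bbZ^d$.
The task is to
\begin{align}
  \text{maximize } g(S)\quad\text{subject to } a(S)=b,\ \ w(S)\le 1,\ \text{ and } S\subseteq E,
  \label{eq:problem}
\end{align}
where $a(S)$ and $w(S)$ denote sums over $S$.
Let $n=|E|$, and let $N$ be the number of distinct vectors of the form $a(S)$.
If all entries are at most $\Delta$ in absolute value, then $N\le(2n\Delta+1)^d$.
Because we can try every $b$, problem~\eqref{eq:problem} captures arbitrary conditions on $a(S)$, such as lower bounds, upper bounds, and congruences.

When $g$ is linear, dynamic programming solves~\eqref{eq:problem} in time $\poly(n,N)$; see, e.g.,~\cite{Papadimitriou}.
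When $g$ is submodular and there are no equations, the best polynomial-time ratio is $1-1/\ee$~\cite{Sviridenko,Feige}.
The two techniques do not combine readily.
A dynamic program forgets which elements it has chosen, whereas greedy and rounding algorithms perturb the budgets.
Indeed, the known polynomial-time constant-factor algorithms violate the equations~\cite{Mizrachi}.
Our first result removes the violation.

A \emph{sum of budget-additive functions} is a function of the form
\begin{align}
  g=\sum_{u\in U}\alpha_u g_u,\qquad g_u(S)=\min\Bigl\{1,\sum_{e\in S}x_{u,e}\Bigr\},\qquad \alpha_u,x_{u,e}\ge0.
  \label{eq:sum}
\end{align}
It is a \emph{coverage function} if every $x_{u,e}$ is $0$ or $1$.
The form~\eqref{eq:sum} includes all sums of nondecreasing piecewise linear concave functions of nonnegative linear functions that vanish on $\emptyset$.

\begin{theorem}\label{the:exact}
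  For every $\delta\in(0,1)$, there is a randomized algorithm with running time $(nN)^{\poly(1/\delta)}$ that, given a feasible instance of~\eqref{eq:problem} with an optimal solution $O$, always outputs a feasible set $S$, and satisfies the following.
  \begin{itemize}
  \item[(i)] If $g$ is any monotone submodular function given by a value oracle, then $\E[g(S)]\ge(1/2-\delta)g(O)$.
  \item[(ii)] If $g$ is a coverage function given by a value oracle, or an explicitly given sum of budget-additive functions, then $\E[g(S)]\ge(1-1/\ee-\delta)g(O)$.
  \end{itemize}
\end{theorem}
The constant in (ii) is optimal, since beating $1-1/\ee$ for coverage functions is NP-hard already under a cardinality constraint~\cite{Feige}.

Exact budgets also govern the plain knapsack problem $\max\set{f(S)\mid w(S)\le1}$ when $f$ is nearly linear.
Nearness to linearity is measured by the \emph{curvature}~\cite{Conforti}
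\[
  c_f=1-\min_{e\in E}\frac{f(E)-f(E-e)}{f(e)}.
\]
Under a matroid constraint, Sviridenko, Vondr\'ak, and Ward~\cite{SVW} achieved the ratio $1-c_f/\ee-\epsilon$ in time $\poly(n,1/\epsilon)$, and they showed that $1-c_f/\ee$ is the best possible.
Yoshida~\cite{Yoshida} achieved the same ratio under a knapsack constraint in time $\poly(n)\cdot(1/\epsilon)^{\poly(1/\epsilon)}$.

The dependence on $\epsilon$ matters here.
Applying the knapsack FPTAS~\cite{IbarraKim} to the singleton values already gives the ratio $1-c_f-\epsilon$.
Yoshida's guarantee beats $1-c_f$ only when $\epsilon<c_f$, and then its time bound is exponential in $1/c_f$.
Thus, it is most expensive on the nearly linear functions for which curvature is most informative.
Theorem~\ref{the:exact} gives a fully polynomial alternative.

\begin{theorem}\label{the:curvature}
  For every $\delta,\epsilon\in(0,1)$, there is a randomized algorithm with running time $(n/\epsilon)^{\poly(1/\delta)}$ that, given a monotone submodular function $f$ and weights $w:E\to[0,1]$, outputs a set $S$ with $w(S)\le1$ and
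  \[
    \E[f(S)]\ge\Bigl(1-\Bigl(\frac12+\delta\Bigr)c_f-\epsilon\Bigr)f(O),
  \]
  where $O$ maximizes $f$ subject to $w(O)\le1$.
  If $f$ is a coverage function, then $1/2$ can be replaced with $1/\ee$.
\end{theorem}

One might hope to get the ratio $1-c_f/\ee-\epsilon$ itself in fully polynomial time.
This is possible for $c_f=0$~\cite{IbarraKim}, for $c_f=1$~\cite{Sviridenko}, and for all $c_f$ under a matroid constraint~\cite{SVW}.
We show that it is impossible in general, with no complexity assumption.

\begin{theorem}\label{the:lower}
  For infinitely many $n$, a randomized algorithm needs $n^{\Omega(\sqrt{\log\log n})}$ value queries in the worst case to achieve either of the following in expectation for all monotone submodular functions:
  \begin{itemize}
  \item[(i)] the ratio $1-c_f/\ee-1/n$ under a knapsack constraint;
  \item[(ii)] the ratio $1-1/\ee$ under a single equation $a(S)=b$ in which $b$ and all $a(e)$ are positive integers at most $n$.
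  \end{itemize}
\end{theorem}
Hence, the dependence on $1/\epsilon$ in Yoshida's theorem cannot be made polynomial.
The hard instances in (i) have curvature $n^{-\Theta(1)}$.

Two questions are left open.
We do not know whether $1/2$ in Theorem~\ref{the:exact}(i) can be raised to $1-1/\ee$ for all monotone submodular functions, nor whether Theorem~\ref{the:lower} holds for coverage functions.

The budget allocation problem~\cite{Alon,Soma}, which is the application considered in~\cite{Yoshida}, has a coverage objective.
Our stronger guarantees therefore apply to it; see Section~\ref{sec:applications}.

\subsection{Proof technique}

Our basic tool is the usual knapsack dynamic program, run on the elements in random order.
For each vector $a(X)$, it retains sets $X$ with large value and small weight.
The retained set that matches the part of $O$ seen so far may overlap the unseen part of $O$ in value.
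However, it cannot depend on which unseen elements come next.
It follows that the overlap is a second-order effect on a small random sample, which we call a \emph{window}.
From a window containing a $\tau$ fraction of the elements, we recover a $\tau(1-\tau)$ fraction of the optimum, while using exactly the same budgets as $O$ does inside the window.

Now split $E$ at random into $m$ windows and choose such a set in each of them.
Their union is feasible.
If each set is chosen for its marginal value with respect to the earlier ones, we get the ratio $1/2-\delta$.

To reach $1-1/\ee$, the continuous greedy method would revisit each window with a new objective.
That objective depends on the window, so the window is no longer random.
We therefore work in two phases.
The first phase runs a greedy process on \emph{independent} windows.
It produces no feasible solution, and we keep only the objective functions that it generates.
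The second phase applies these objectives to the windows of a fresh random partition.
We must then show that a partition behaves almost as well as independent windows.
Negative association~\cite{Dubhashi} does not give this, because the output of a dynamic program is not monotone in its input.
We prove an inequality that holds for \emph{arbitrary} bounded functions of the windows, with an error independent of $n$ (Lemma~\ref{lem:partition}).

For the lower bound, we encode an exact cover constraint in one equation with small coefficients.
We start from a function that hides the optimum, in the manner of Nemhauser and Wolsey~\cite{NW}.
We lower it slightly and add a bonus for every pair of elements that cannot occur together in an exact cover.
Feasible sets receive no bonus, so their value falls below $1-1/\ee$.
On the other hand, every large set that an algorithm can find has many conflicts, either internally or with the hidden optimum.
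These conflicts compensate for the lowering and let us keep the optimum at value $1$ without losing submodularity.
Finally, adding a large linear function turns the equation into a knapsack constraint.

\subsection{Related work}

The closest work on problem~\eqref{eq:problem} is by Mizrachi, Schwartz, Spoerhase, and Uniyal~\cite{Mizrachi}.
For a fixed number of packing and covering constraints, they obtained the ratio $1-1/\ee-\epsilon$ in time $n^{\poly(1/\epsilon)}$, with the covering constraints violated by a factor $1-\epsilon$.
They also introduced the idea of storing a greedy solution for each state of a dynamic program.
Its basic version has ratio $1/\ee$ and violates the covering constraints by a factor of two.
Our subroutine builds on this idea.
Random windows have been used in streaming algorithms~\cite{Agrawal}.
Section~\ref{subsec:general} adapts the classical analysis of the locally greedy algorithm~\cite{FNW}, and the first phase in Section~\ref{subsec:coverage} is a form of continuous greedy~\cite{Calinescu}.

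Problem~\eqref{eq:problem} can also be viewed as a search for a path in the state graph of the dynamic program.
For submodular objectives on paths, Chekuri and P\'al~\cite{ChekuriPal} gave a logarithmic approximation in quasi-polynomial time, and Rohwedder and Zenklusen~\cite{RZ} gave an $n^{\epsilon}$-factor approximation in polynomial time.
Exactness can be costly: for bipartite perfect matchings, no constant ratio is achievable under plausible complexity assumptions~\cite{CRSVZ}.

For a fixed number of packing constraints alone, the ratio $1-1/\ee-\epsilon$ is due to Kulik, Shachnai, and Tamir~\cite{Kulik}.
For one knapsack constraint, faster algorithms appear in~\cite{EneNguyen,Jiang}; they do not exploit curvature.
Jiang et al.~\cite{Jiang} also proved that deterministic algorithms with ratio exactly $1-1/\ee$ need $\Omega(n^{4/3})$ queries.
Their proof, like ours, perturbs the function $1-\exp(-|S|/k)$.
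The decomposition of $f$ into a submodular part and a linear part is from~\cite{SVW}; see also~\cite{Feldman}.

\subsection{Organization}
After fixing notation in Section~\ref{sec:pre}, we derive Theorem~\ref{the:curvature} from Theorem~\ref{the:exact} in Section~\ref{sec:reduction}.
Theorems~\ref{the:exact} and~\ref{the:lower} are proved in Sections~\ref{sec:algorithm} and~\ref{sec:lower}, which can be read independently.
Section~\ref{sec:applications} treats budget allocation.

\section{Preliminaries}\label{sec:pre}

We write $[m]=\set{1,\ldots,m}$, $S+e=S\cup\set{e}$, and $S-e=S\setminus\set{e}$.
For a set function $f$, we put $f(e)=f(\set{e})$ and $f_S(T)=f(S\cup T)-f(S)$.
All objective functions satisfy $f(\emptyset)=0$, and we assume $n\ge2$.
Elements with $f(e)=0$ are ignored in the definition of $c_f$.
Running times count oracle calls and arithmetic operations.

For distinct $e,e'\notin S$, we call $f_{S+e'}(e)-f_S(e)$ a \emph{second difference} of $f$; it is symmetric in $e$ and $e'$.
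A function is \emph{submodular} if and only if all its second differences are nonpositive.
It is \emph{monotone} if $f_S(e)\ge0$ for all $S$ and $e$.
We need the following standard fact.

\begin{lemma}\label{lem:sample}
  Let $h$ be submodular with $h(\emptyset)=0$, and let $R$ be a random subset of a set $A$ that contains each element of $A$ with probability $p$, not necessarily independently.
  Then $\E[h(R)]\ge p\,h(A)$.
\end{lemma}
\begin{proof}
  Order $A$, and let $A_{<e}$ be the set of elements preceding $e$.
  By submodularity, $h(R)\ge\sum_{e\in R}h_{A_{<e}}(e)$.
  The right-hand side has expectation $p\,h(A)$.
\end{proof}

A \emph{window} is a subset of $E$ together with an ordering of it.
A \emph{$\tau$-sample} of $F\subseteq E$ is a window that contains each element of $F$ independently with probability $\tau$, in uniformly random order.
A \emph{random $m$-partition} $(W_1,\ldots,W_m)$ is formed by putting each element of $E$ into an independent uniformly chosen window, and then ordering the windows uniformly and independently.

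For the functions $g_u$ in~\eqref{eq:sum} and pairwise disjoint sets $Y_1,\ldots,Y_m$, we have
\begin{align}
  g_u(Y_1\cup\cdots\cup Y_m)=\min\Bigl\{1,\sum_{j}g_u(Y_j)\Bigr\}\ge1-\prod_{j}\bigl(1-g_u(Y_j)\bigr).
  \label{eq:product}
\end{align}

\section{Reduction}\label{sec:reduction}

Here we take Theorem~\ref{the:exact} for granted.
Let $\rho$ denote $1/2$ in case (i) of that theorem and $1-1/\ee$ in case~(ii).

\begin{proof}[Proof of Theorem~\ref{the:curvature}]
  Following~\cite{SVW}, let $\ell(S)=\sum_{e\in S}f_{E-e}(e)$ and $g=f-\ell$.
  The function $g$ is submodular, and it is monotone because $g_{E-e}(e)=0$ for every $e$.
  If $f$ is a coverage function, then so is $g$: it is obtained by deleting the terms $u$ for which exactly one $x_{u,e}$ is nonzero.
  Since $\ell(O)\ge(1-c_f)\sum_{e\in O}f(e)\ge(1-c_f)f(O)$, we have $g(O)\le c_ff(O)$.

  Let $f_{\max}=\max_ef(e)$, which we may assume to be positive.
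  Every singleton is feasible, so $f_{\max}\le f(O)$.
  Define
  \[
    a(e)=\Bigl\lfloor\frac{n\,\ell(e)}{\epsilon f_{\max}}\Bigr\rfloor .
  \]
  Then $N\le n^2/\epsilon+1$.
  We apply Theorem~\ref{the:exact} to $g$, $w$, $a$, and every $b$ for which~\eqref{eq:problem} is feasible, and we return the output with the largest value of $f$.

  The output $S$ for $b=a(O)$ satisfies $\ell(S)\ge(\epsilon f_{\max}/n)\,a(O)\ge\ell(O)-\epsilon f(O)$ and $\E[g(S)]\ge(\rho-\delta)g(O)$.
  Therefore
  \[
    \E[f(S)]\ge f(O)-(1-\rho+\delta)g(O)-\epsilon f(O)\ge\bigl(1-(1-\rho+\delta)c_f-\epsilon\bigr)f(O).\qedhere
  \]
\end{proof}

The same rounding handles covering constraints with real coefficients in time polynomial in $1/\epsilon$.

\begin{corollary}
  Consider maximizing $g(S)$ subject to $w(S)\le1$ and $c_i(S)\ge1$ for $i\in[d]$, where $c_i:E\to\bbR_+$, and let $O$ be an optimal solution.
  In time $(n/\epsilon)^{d\cdot\poly(1/\delta)}$, we can find $S$ with $w(S)\le1$, $c_i(S)\ge1-\epsilon$ for all $i$, and $\E[g(S)]\ge(\rho-\delta)g(O)$.
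\end{corollary}
\begin{proof}
  Let $a_i(e)=\lfloor n\min\set{1,c_i(e)}/\epsilon\rfloor$.
  Then $a_i(O)\ge n/\epsilon-n$, and $a_i(S)\ge n/\epsilon-n$ implies $c_i(S)\ge1-\epsilon$.
  Apply Theorem~\ref{the:exact} to every attainable $b$ whose entries are at least $n/\epsilon-n$.
\end{proof}

\section{Proof of Theorem~\ref{the:exact}}\label{sec:algorithm}

Fix an optimal solution $O$.
A feasible set can be found by the standard dynamic program, so we may assume $g(O)>0$.
We also assume for now that we know $v=\max_{o\in O}g(o)$ and that all elements with $g(e)>v$ have been deleted.
Then $0<v\le g(O)$ and $g(E)\le nv$.
Let $m\ge4$ be the smallest integer with $(2+\ln m)/\sqrt m\le\delta/4$, and let
\[
  \eta=\frac{\delta v}{4mn},\qquad\text{so that}\qquad mn\eta\le\frac{\delta}{4}g(O).
\]

Section~\ref{subsec:window} deals with a single window.
Section~\ref{subsec:general} gives the algorithm for part (i).
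Section~\ref{subsec:inequalities} proves two probabilistic inequalities, which Section~\ref{subsec:coverage} uses for part (ii).
Section~\ref{subsec:final} bounds the running time.

\subsection{Subroutine for a single window}\label{subsec:window}

Algorithm~\ref{alg:table} takes a monotone submodular function $h$ and a window $W$, and it returns a family of subsets of $W$.
Here and below, ties are broken by a fixed rule.

\begin{algorithm}[t!]
  \caption{$\Table(h,W)$}\label{alg:table}
  \begin{algorithmic}[1]
    \Require{A monotone submodular function $h$ and a window $W=(e_1,\ldots,e_s)$.}
    \State{$\caT\leftarrow\set{\emptyset}$.}
    \For{$i=1,\ldots,s$}
      \State{$\caT\leftarrow\caT\cup\set{X+e_i\mid X\in\caT}$.}
      \State{Among the sets $X\in\caT$ with the same key $\bigl(a(X),\lfloor h(X)/\eta\rfloor\bigr)$, keep one of minimum weight.}
    \EndFor
    \State{\Return $\caT$.}
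  \end{algorithmic}
\end{algorithm}

We say that $X$ \emph{can replace} $Y$ if $a(X)=a(Y)$ and $w(X)\le w(Y)$.
Among the sets in $\Table(h,W)$ that can replace $O\cap W$, let $T(h,W)$ be one that maximizes $h$.
This set is a function of $h$ and $W$ only, since $O$ is fixed.
Our algorithms cannot identify it, but they will try every set in the table.

\begin{lemma}\label{lem:window}
  The set $T(h,W)$ exists for every window $W$.
  If $W$ is a $\tau$-sample of $F\subseteq E$, then
  \[
    \E[h(T(h,W))]\ge\tau(1-\tau)\,h(O\cap F)-n\eta.
  \]
\end{lemma}
\begin{proof}
  For a sequence $e_1,e_2,\ldots$ of distinct elements, let $P_i=(e_1,\ldots,e_i)$ and $X_i=T(h,P_i)$.
  We have $X_0=\emptyset$.
  Suppose that $X_i$ exists.
  Let $X'=X_i+e_{i+1}$ if $e_{i+1}\in O$, and let $X'=X_i$ otherwise.
  The set $X'$ can replace $O\cap P_{i+1}$, and it belongs to $\caT$ before the pruning in iteration $i+1$.
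  The set kept for its key can also replace $O\cap P_{i+1}$, and its value is at least $h(X')-\eta$.
  Hence, $X_{i+1}$ exists and
  \begin{align}
    h(X_{i+1})\ge h(X_i)+\mathbf{1}[e_{i+1}\in O]\cdot h_{X_i}(e_{i+1})-\eta.
    \label{eq:step}
  \end{align}

  Let $r=|F|$ and $O'=O\cap F$.
  For $r\le1$, the claimed bound is immediate from~\eqref{eq:step}, so assume $r\ge2$.
  Let $e_1,\ldots,e_r$ be a uniformly random ordering of $F$, and let $\mu_i=\E[h(X_i)]$.
  Given $P_i$, the set $X_i$ is determined and $e_{i+1}$ is uniform in $F\setminus P_i$.
  Moreover,
  \[
    \sum_{o\in O'\setminus P_i}h_{X_i}(o)\ge h(O'\setminus P_i)-h(X_i),
  \]
  and Lemma~\ref{lem:sample} gives $\E[h(O'\setminus P_i)]\ge\frac{r-i}{r}h(O')$.
  Thus, \eqref{eq:step} yields
  \[
    \mu_{i+1}\ge\Bigl(1-\frac1{r-i}\Bigr)\mu_i+\frac{h(O')}{r}-\eta\qquad(0\le i<r).
  \]
  Since $i(r-i-1)+(r-1)\ge(i+1)(r-i-1)$, induction on $i$ shows that
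  \[
    \mu_i\ge\frac{i(r-i)}{r(r-1)}\,h(O')-i\eta.
  \]
  A $\tau$-sample of $F$ is distributed as $P_s$, where $s$ is an independent binomial random variable with parameters $r$ and $\tau$.
  The lemma follows from $\E[s(r-s)]=r(r-1)\tau(1-\tau)$.
\end{proof}

If $W_1,\ldots,W_m$ partition $E$, then for any $h_1,\ldots,h_m$ the sets $T(h_j,W_j)$ are disjoint and their union can replace $O$.
In particular, this union is feasible.

\subsection{General submodular functions}\label{subsec:general}

Algorithm~\ref{alg:general} processes the windows of a random partition one after another.
By ``branch on'' we mean that the rest of the algorithm is executed for every possible choice.

\begin{algorithm}[t!]
  \caption{\textsc{OnePhase}}\label{alg:general}
  \begin{algorithmic}[1]
    \State{Draw a random $m$-partition $(W_1,\ldots,W_m)$, and let $S_0=\emptyset$.}
    \For{$j=1,\ldots,m$}
      \State{Branch on $Y_j\in\Table(g_{S_{j-1}},W_j)$, and let $S_j=S_{j-1}\cup Y_j$.}
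    \EndFor
    \State{\Return the best feasible set $S_m$ over all branches.}
  \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:general}
  Algorithm~\ref{alg:general} returns a feasible set of expected value at least $(1/2-\delta)g(O)$.
\end{lemma}
\begin{proof}
  Consider the branch with $Y_j=T(g_{S_{j-1}},W_j)$ for all $j$.
  Its set $S_m$ is feasible.

  Fix an ordering of $O$, and define $d_o(X)=g_{X\cup O_{<o}}(o)$ for $o\in O$ and $X\subseteq E$.
  This quantity is nonnegative and nonincreasing in $X$.
  For $O'\subseteq O$, we have $g_X(O')\ge\sum_{o\in O'}d_o(X)$, with equality when $O'=O$.

  Condition on $W_1,\ldots,W_{j-1}$.
  Then $S_{j-1}$ and $F_j=W_j\cup\cdots\cup W_m$ are determined, and $W_j$ is a $\tau_j$-sample of $F_j$ with $\tau_j=1/(m-j+1)$.
  Applying Lemma~\ref{lem:window} and then removing the conditioning, we get
  \begin{align*}
    \E[g(S_j)-g(S_{j-1})]+n\eta
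    &\ge\tau_j(1-\tau_j)\E\Bigl[\sum_{o\in O\cap F_j}d_o(S_{j-1})\Bigr]
    =(1-\tau_j)\E\Bigl[\sum_{o\in O\cap W_j}d_o(S_{j-1})\Bigr]\\
    &\ge\E\Bigl[\sum_{o\in O\cap W_j}d_o(S_m)\Bigr]-\tau_j\E\Bigl[\sum_{o\in O\cap W_j}d_o(\emptyset)\Bigr].
  \end{align*}
  The last expectation equals $g(O)/m$.
  We sum over $j$ and use $\sum_j\tau_j\le1+\ln m$ to obtain
  \[
    \E[g(S_m)]\ge\E[g_{S_m}(O)]-\frac{1+\ln m}{m}g(O)-mn\eta\ge g(O)-\E[g(S_m)]-\frac\delta2g(O).
  \]
  Rearranging proves the lemma.
\end{proof}

\subsection{Two probabilistic inequalities}\label{subsec:inequalities}

The first inequality compares a random partition with independent samples.
No monotonicity or smoothness of $\phi$ is assumed.

\begin{lemma}\label{lem:partition}
  Let $\phi:2^E\to[0,1]$, let $(W_1,\ldots,W_m)$ be a random $m$-partition with $m\ge4$, and let $z=m\E[1-\phi(W_1)]$.
  Then
  \[
    1-\E\Bigl[\prod_{j\in[m]}\phi(W_j)\Bigr]\ge\Bigl(1-\frac{2+\ln m}{\sqrt m}\Bigr)(1-\ee^{-z}).
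  \]
\end{lemma}
\begin{proof}
  We first show that
  \begin{align}
    \E\Bigl[\prod_{j}\phi(W_j)\Bigr]\le\ee^{-z}+\frac{z}{\sqrt m}.
    \label{eq:additive}
  \end{align}
  Reveal the windows of the elements $e_1,e_2,\ldots$ of $E$ one at a time.
  Let $M_j^i$ be the conditional expectation of $\phi(W_j)$ after $i$ steps.
  It depends only on $W_j\cap\set{e_1,\ldots,e_i}$.
  The product $\prod_jM_j^i$ starts at $(1-z/m)^m\le\ee^{-z}$ and ends at $\prod_j\phi(W_j)$.
  We bound its expected increase in step $i$.

  Fix the outcome of the first $i-1$ steps.
  Let $b_j$ be the value of $M_j^i$ when $e_i\notin W_j$, and let $b_j+mx_j$ be its value when $e_i\in W_j$.
  Then $M_j^{i-1}=b_j+x_j$.
  With $G(t)=\prod_j(b_j+tx_j)$, the product before the step is $G(1)$, and its expectation after the step is
  \[
    \frac1m\sum_j(b_j+mx_j)\prod_{l\ne j}b_l=G(0)+G'(0).
  \]
  By Taylor's theorem, the expected increase is $-G''(t)/2$ for some $t\in[0,1]$.
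  Writing $y_j=b_j+tx_j\in[0,1]$, we have
  \[
    G''(t)=\sum_{j\ne j'}x_jx_{j'}\prod_{l\ne j,j'}y_l.
  \]
  We claim that this expression is at least $-(\sqrt m+1)\sum_jx_j^2$ for all $y\in[0,1]^m$.
  By continuity and symmetry, assume $0<y_1\le y_j$ for all $j$.
  The terms involving the index $1$ have total absolute value at most $2|x_1|\sum_{j>1}|x_j|\le\sqrt m\sum_jx_j^2$.
  With $\Pi=\prod_ly_l$, the other terms sum to
  \[
    \Pi\Bigl(\sum_{j>1}\frac{x_j}{y_j}\Bigr)^2-\sum_{j>1}\frac{\Pi}{y_j^2}x_j^2\ge-\sum_{j>1}x_j^2,
  \]
  because $\Pi\le y_1y_j\le y_j^2$.
  This proves the claim.

  The conditional variance of $M_j^i$ is $(m-1)x_j^2$.
  The expectations of these variances, summed over $i$, give the variance of $\phi(W_j)$, which is at most $\E[(1-\phi(W_j))^2]\le z/m$.
  Hence, the total expected increase is at most
  \[
    \frac{\sqrt m+1}{2}\cdot\frac{z}{m-1}=\frac{z}{2(\sqrt m-1)}\le\frac z{\sqrt m},
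  \]
  which gives~\eqref{eq:additive}.

  For the lemma, we may assume $z>0$ and $2+\ln m<\sqrt m$.
  Let $z'=\min\set{z,\ln m}$, and apply~\eqref{eq:additive} to $1-(z'/z)(1-\phi)$, which is pointwise at least $\phi$.
  Using $z'\le(1+z')(1-\ee^{-z'})$, we get
  \[
    1-\E\Bigl[\prod_j\phi(W_j)\Bigr]\ge1-\ee^{-z'}-\frac{z'}{\sqrt m}\ge\Bigl(1-\frac{1+\ln m}{\sqrt m}\Bigr)(1-\ee^{-z'}).
  \]
  Finally, $1-\ee^{-z'}\ge(1-1/m)(1-\ee^{-z})$.
\end{proof}

The second inequality compares a process that takes small steps with its conditional means.

\begin{lemma}\label{lem:means}
  Let $\lambda\ge2$ be an integer and $L=\lambda^2$.
  Let $\xi_1,\ldots,\xi_K\in[0,1]$ be random variables adapted to a filtration, and let $p_k$ be the conditional expectation of $\xi_k$ given the first $k-1$ steps.
  Put $y=\prod_k(1-\xi_k/L)$ and $z=\sum_kp_k/L$.
  Then
  \[
    \E[1-\ee^{-z}]\ge\Bigl(1-\frac2\lambda\Bigr)\E[1-y].
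  \]
\end{lemma}
\begin{proof}
  By convexity and Bernoulli's inequality, the conditional expectation of $(1-\xi_k/L)^{-\lambda}$ is at most
  \[
    1+p_k\bigl((1-1/L)^{-\lambda}-1\bigr)\le1+\frac{\lambda p_k}{L-\lambda}\le\exp\Bigl(\frac{\lambda p_k}{L-\lambda}\Bigr).
  \]
  Let $\omega=\sum_kp_k/(L-\lambda)=z/(1-1/\lambda)$.
  Taking conditional expectations successively gives $\E[y^{-\lambda}\ee^{-\lambda\omega}]\le1$.
  Put $x=\omega+\ln y$ and $r=(1-\ee^{-\lambda x})/\lambda$.
  Then $\E[r]\ge0$ and $r\le\min\set{x,1/\lambda}$, and hence
  \[
    y-\ee^{-\omega}=\ee^{-\omega}(\ee^x-1)\ge\ee^{-\omega}r\ge r-\frac{1-\ee^{-\omega}}{\lambda}.
  \]
  It follows that $\E[1-y]\le(1+1/\lambda)\E[1-\ee^{-\omega}]$.
  By concavity, $1-\ee^{-\omega}\le(1-\ee^{-z})/(1-1/\lambda)$.
  Since $(\lambda-1)/(\lambda+1)\ge1-2/\lambda$, the lemma follows.
\end{proof}

\subsection{Sums of budget-additive functions}\label{subsec:coverage}

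Now let $g$ have the form~\eqref{eq:sum}.
Set $\lambda=\lceil8/\delta\rceil$, $L=\lambda^2$, and $K=mL$.
Given sets $X_1,X_2,\ldots$, define
\begin{align}
  y_u^k=\prod_{i\le k}\Bigl(1-\frac{g_u(X_i)}{L}\Bigr)
  \qquad\text{and}\qquad
  h_k(X)=\sum_{u\in U}\alpha_u\,y_u^{k-1}g_u(X).
  \label{eq:hk}
\end{align}
Each $h_k$ is monotone and submodular, satisfies $h_k\le g$, and depends only on $X_1,\ldots,X_{k-1}$.

If the representation~\eqref{eq:sum} is given, we evaluate $h_k$ directly.
If $g$ is a coverage function, a value oracle suffices.
To see this, select each of $X_1,\ldots,X_{k-1}$ independently with probability $1/L$, and let $R$ be the union of the selected sets.
Then $y_u^{k-1}=\Pr[g_u(R)=0]$, so $h_k(X)=\E[g_R(X)]$.
This expectation can be computed exactly with at most $2^k$ queries.

\begin{algorithm}[t!]
  \caption{\textsc{TwoPhase}}\label{alg:coverage}
  \begin{algorithmic}[1]
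    \State{Independently draw $(1/m)$-samples $V_1,\ldots,V_K$ of $E$, a random $m$-partition $(W_1,\ldots,W_m)$, and uniform indices $k_1,\ldots,k_m\in[K]$.}
    \For{$k=1,\ldots,K$}
      \State{Branch on $X_k\in\Table(h_k,V_k)$, where $h_k$ is given by~\eqref{eq:hk}.}
    \EndFor
    \For{$j=1,\ldots,m$}
      \State{Branch on $Y_j\in\Table(h_{k_j},W_j)$.}
    \EndFor
    \State{\Return the best feasible set $Y_1\cup\cdots\cup Y_m$ over all branches.}
  \end{algorithmic}
\end{algorithm}

We analyze the branch of Algorithm~\ref{alg:coverage} in which $X_k=T(h_k,V_k)$ for all $k$ and $Y_j=T(h_{k_j},W_j)$ for all $j$.
In this branch, $S=Y_1\cup\cdots\cup Y_m$ is feasible.
The progress of the first phase is measured by
\[
  \Phi_k=\sum_{u\in U}\alpha_u(1-y_u^k).
\]

\begin{lemma}\label{lem:first}
  $\E[\Phi_K]\ge(1-1/\ee-\delta/2)g(O)$.
\end{lemma}
\begin{proof}
  We have $\Phi_0=0$ and $\Phi_k-\Phi_{k-1}=h_k(X_k)/L$.
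  Since $g_u(O)\le1$, we also have $h_k(O)\ge g(O)-\Phi_{k-1}$.
  The window $V_k$ is independent of $h_k$, so Lemma~\ref{lem:window} gives
  \[
    \E[\Phi_k]-\E[\Phi_{k-1}]\ge\frac{1-1/m}{K}\bigl(g(O)-\E[\Phi_{k-1}]\bigr)-\frac{n\eta}{L}.
  \]
  Unrolling this recurrence, we obtain
  \[
    g(O)-\E[\Phi_K]\le\ee^{-(1-1/m)}g(O)+mn\eta\le\Bigl(\frac1\ee+\frac1m+\frac\delta4\Bigr)g(O),
  \]
  and $1/m\le\delta/4$.
\end{proof}

\begin{lemma}\label{lem:second}
  $\E[g(S)]\ge(1-\delta/2)\E[\Phi_K]$.
\end{lemma}
\begin{proof}
  Fix $u\in U$.
  Let $p_k=\E[g_u(X_k)\mid V_1,\ldots,V_{k-1}]$ and $z=\sum_kp_k/L$.
  Note that $p_k$ is the expectation of $g_u(T(h_k,V))$ over a fresh $(1/m)$-sample $V$, with $h_k$ held fixed.

  Condition on $V_1,\ldots,V_K$, which fixes $h_1,\ldots,h_K$.
  For a set $W\subseteq E$, let $\phi(W)$ be the expectation of $1-g_u(T(h_k,W))$ over a uniform $k\in[K]$ and a uniform ordering of $W$.
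  Then
  \[
    m\E[1-\phi(W_1)]=\frac mK\sum_kp_k=z.
  \]
  Given the unordered sets $W_1,\ldots,W_m$, their orderings and the indices $k_j$ are independent.
  By~\eqref{eq:product} and Lemma~\ref{lem:partition}, the conditional expectation of $g_u(S)$ is therefore at least
  \[
    1-\E\Bigl[\prod_j\phi(W_j)\Bigr]\ge\Bigl(1-\frac\delta4\Bigr)(1-\ee^{-z}).
  \]
  Now remove the conditioning and apply Lemma~\ref{lem:means} with $\xi_k=g_u(X_k)$.
  This gives $\E[g_u(S)]\ge(1-\delta/4)^2\E[1-y_u^K]$.
  Multiply by $\alpha_u$ and sum over $u$.
\end{proof}

\subsection{Putting things together}\label{subsec:final}

\begin{proof}[Proof of Theorem~\ref{the:exact}]
  We first compute some feasible set by dynamic programming.
  Then, for each of the at most $n$ positive candidates $v\in\set{g(e)\mid e\in E}$, we delete the elements of value above $v$ and run Algorithm~\ref{alg:general} in case (i), or Algorithm~\ref{alg:coverage} in case (ii).
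  We return the best feasible set found.

  Consider the correct value of $v$.
  Part (i) follows from Lemma~\ref{lem:general}.
  Part (ii) follows from Lemmas~\ref{lem:first} and~\ref{lem:second}, since $(1-\delta/2)(1-1/\ee-\delta/2)\ge1-1/\ee-\delta$.

  Every function $h$ passed to $\Table$ takes values in $[0,nv]$.
  Thus, each table has at most $N(nv/\eta+1)=O(Nn^2m/\delta)$ sets.
  The depth of the branching is at most $K+m=O(\delta^{-4}\log^2(2/\delta))$, and an evaluation of $h$ takes polynomial time or at most $2^K$ oracle calls.
  The total running time is $(nN)^{\poly(1/\delta)}$, where for an explicit sum we count one pass over its terms as one oracle call.
\end{proof}

The proof uses no property of $\bbZ^d$ beyond commutativity and associativity of addition.
Hence, Theorem~\ref{the:exact} also holds when $a$ takes values in any commutative monoid with efficiently computable addition.

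\section{Proof of Theorem~\ref{the:lower}}\label{sec:lower}

The notation in this section is independent of that in Section~\ref{sec:algorithm}.
Let $\gamma\in(0,1)$ be a small absolute constant, fixed in the proof of Lemma~\ref{lem:submodular}.
Let $k$ be a multiple of $64$ that is sufficiently large in terms of $\gamma$, and set
\[
  d=\lfloor\sqrt{\ln k}\rfloor,\quad
  s=\Bigl\lfloor\frac{\gamma d}{320}\Bigr\rfloor,\quad
  \kappa=k-s+1,\quad
  t=\frac k{64},\quad
  \beta=\frac\gamma{k^2},\quad
  \theta=\frac{\gamma d}{4k}.
\]
In particular, $s\ge1$ and $\theta\le1/10$.
In Sections~\ref{subsec:tilings} and~\ref{subsec:function}, the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\gamma$.

\subsection{Tilings and conflicts}\label{subsec:tilings}

The ground set is $E=[k]^d\times[2^{kd}]$.
Thus, an element $e$ consists of a word $(e_1,\ldots,e_d)$ and a copy number, and $n=k^d2^{kd}$.
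A \emph{cell} is a pair in $[d]\times[k]$, and $e$ \emph{occupies} the $d$ cells $(i,e_i)$.
Two distinct elements \emph{conflict} if they occupy a common cell.
Let $\conf(S)$ be the number of conflicting pairs within $S$.
For disjoint $S$ and $S'$, let $\conf(S,S')$ be the number of conflicting pairs between them.
A \emph{tiling} is a set of $k$ elements without conflicts, that is, a set occupying every cell exactly once.

Let $A=k2^{kd}$, and define
\[
  a(e)=A+\sum_{i\in[d]}2^{(i-1)k+e_i-1}
  \qquad\text{and}\qquad
  b=kA+2^{kd}-1.
\]
Note that $A<a(e)<A+2^{kd}\le b$ and $b+1=(k^2+1)2^{kd}\le n/k$.

\begin{lemma}\label{lem:tiling}
  We have $a(S)=b$ if and only if $S$ is a tiling.
\end{lemma}
\begin{proof}
  Every tiling satisfies the equation.
  Conversely, suppose that $a(S)=b$.
  As $(k-1)(A+2^{kd})<b<(k+1)A$, we have $|S|=k$.
  Then $2^{kd}-1$ is the sum of the $kd$ powers of two attached to the cells occupied by the elements of $S$.
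  This number is not a sum of fewer than $kd$ powers of two, so these powers are distinct.
\end{proof}

Fix a tiling $O$, which will be the hidden optimum.
The \emph{owner} of a cell is the element of $O$ that occupies it.
The cell $(i,e_i)$ is \emph{redundant for $e$} if it has the same owner as $(i',e_{i'})$ for some $i'<i$.
An element $e\notin O$ with $j$ redundant cells conflicts with exactly $d-j$ elements of $O$.
Let $R(S)$ be the number of cells that are redundant for at least one element of $S$.
This is a coverage function whose marginal values are at most $d$.
For $Q\subseteq E\setminus O$, define
\[
  H(Q)=dk\Bigl(\frac{\max\set{0,R(Q)-t}}{t}\Bigr)^2
  \qquad\text{and}\qquad
  D(Q)=\conf(Q)+\conf(Q,O)+H(Q).
\]
The term $H$ will vanish on all the sets of size less than $3k$ that an algorithm is likely to find.
Its purpose is to make the next lemma true for every $Q$.

\begin{lemma}\label{lem:conflicts}
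  If $Q\subseteq E\setminus O$ and $|Q|\ge k/4$, then $D(Q)\ge dk/8$.
\end{lemma}
\begin{proof}
  Let $y=|Q|$.
  The claim is clear if $\conf(Q,O)\ge dy/2$ or $R(Q)\ge2t$, so suppose that neither holds.
  Let $n_p$ be the number of elements of $Q$ that occupy the cell $p$.
  The sum of $n_p$ over the $R(Q)<2t$ redundant cells is at least $dy-\conf(Q,O)>dy/2$.
  By the Cauchy--Schwarz inequality, $\sum_pn_p^2\ge d^2y^2/(8t)$.
  Also, $\sum_pn_p=dy$, and two elements share at most $d$ cells.
  Therefore
  \[
    \conf(Q)\ge\frac1{2d}\sum_pn_p(n_p-1)\ge\frac y2\Bigl(\frac{dy}{8t}-1\Bigr)\ge\frac k8(2d-1)\ge\frac{dk}8.\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:smooth}
  If $|Q|\le3k$, then $0\le D(Q)=O(k^2)$, $0\le D_Q(e)=O(k)$ for every $e\notin O$, and every second difference of $D$ at $Q$ is at most $2$.
\end{lemma}
\begin{proof}
  The function $\conf(Q)+\conf(Q,O)$ satisfies these bounds, with second differences at most $1$.
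  The function $H$ is a nondecreasing function of $R\in[0,dk]$ whose derivative vanishes at $0$ and is $(2dk/t^2)$-Lipschitz.
  As $R$ is submodular with marginal values in $[0,d]$, we get $H(Q)=O(d^3k)$ and $0\le H_Q(e)=O(d^3)$, and the second differences of $H$ are at most $2d^3k/t^2\le1$.
\end{proof}

\subsection{The objective functions}\label{subsec:function}

We first define a sequence $r(z)$ that is close to $\ee^{-z/k}$ for $z\le k$ but decays slightly more slowly between $k/2$ and $k$.
Let
\[
  \sigma(\tau)=
  \begin{cases}
    0&\text{if }\tau<1/2,\\
    -\theta(1-\tau)&\text{if }1/2\le\tau\le1,\\
    (\tau-1)/4&\text{if }\tau>1,
  \end{cases}
  \qquad\qquad
  h_z=\min\Bigl\{1,\frac{1+\sigma(z/k)}\kappa\Bigr\}.
\]
Set $r(0)=1$, $r(z+1)=(1-h_z)r(z)$, and $q(z)=r(z)-r(z+1)=h_zr(z)$.

\begin{lemma}\label{lem:base}
  The sequence $q$ is nonnegative and nonincreasing.
  For $z\le3k$, we have $r(z)=\Omega(1)$, $q(z)=\Omega(1/k)$, and $q(z)-q(z+1)=\Omega(1/k^2)$.
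  For $z>4k^2$, we have $r(z)=0$.
  Finally, $r(k)\ge(1+8s/k)/\ee$.
\end{lemma}
\begin{proof}
  For all $z$, we have $(1-\theta)/\kappa\le h_z\le1$ and $h_{z+1}-h_z\le1/(4k\kappa)$.
  Hence,
  \[
    q(z)-q(z+1)=r(z)\bigl(h_zh_{z+1}-(h_{z+1}-h_z)\bigr)\ge\frac{r(z)}{2k^2}.
  \]
  For $z\le3k$, we have $h_z\le2/k$ and thus $r(z)=\Omega(1)$.
  We also have $h_{4k^2}=1$.
  These facts give all the claims except the last.
  For that one, use $\ln(1-h)\ge-h-h^2$ for $0\le h\le1/2$ and $\sum_{k/2\le z<k}(1-z/k)\ge k/8$:
  \[
    \ln r(k)\ge-\frac k\kappa+\frac\theta8-\frac k{\kappa^2}\ge-1+\frac\theta8-\frac{2s}k\ge-1+\frac{8s}k.\qedhere
  \]
\end{proof}

We also need a cutoff.
Let $\psi(z)=1$ for $z\le2k$, $\psi(z)=\cos^2\bigl(\pi(z-2k)/(2k)\bigr)$ for $2k\le z\le3k$, and $\psi(z)=0$ for $z\ge3k$.
With $\Delta\psi(z)=\psi(z+1)-\psi(z)$, we have $|\Delta\psi(z)|=O(1/k)$ and $|\Delta\psi(z+1)-\Delta\psi(z)|=O(1/k^2)$.

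The function that an algorithm will see is
\[
  g^*(S)=1-r(|S|)+\beta\,\psi(|S|)\,\conf(S).
\]
It does not depend on $O$, and it equals $1-r(k)<1-1/\ee$ on every tiling.

We now define the actual objective $g^O$.
For $S\subseteq E$, write
\begin{gather*}
  Q=S\setminus O,\qquad x=|S\cap O|,\qquad z=|Q|+\min\set{x,s},\qquad\mu=\min\Bigl\{1,\frac{k-x}{k-s}\Bigr\},\\
  J(S)=\mu D(Q)-\conf(Q,O\setminus S),
\end{gather*}
and let
\[
  g^O(S)=1-\mu\,r(z)+\beta\,\psi(z)\,J(S).
\]
If $x\le s$, then $\mu=1$, $z=|S|$, and $J(S)=\conf(S)+H(Q)$.
Consequently,
\begin{align}
  g^O(S)=g^*(S)+\beta\,\psi(|S|)\,H(S\setminus O)\qquad\text{whenever }|S\cap O|\le s.
  \label{eq:agree}
\end{align}

\begin{lemma}\label{lem:submodular}
  If $\gamma$ is sufficiently small, then $g^O$ is monotone and submodular.
  Moreover, $g^O(\emptyset)=0$, $g^O(O)=g^O(E)=1$, and every $e\in E$ satisfies $g^O(e)=1/\kappa$ and $g^O_{E-e}(e)=0$.
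\end{lemma}
\begin{proof}
  The values on $\emptyset$ and on singletons follow from~\eqref{eq:agree}, as $R(\set e)\le d\le t$.
  For $S=O$, we have $\mu=0$ and $J(S)=0$.
  Whenever $|Q|>4k^2$, we have $g^O(S)=1$; this covers $E$ and $E-e$.
  Since $g^O_{E-e}(e)=0$ for all $e$, monotonicity will follow from submodularity.

  Fix $S$ and distinct $e,e'\notin S$, and let $Q$, $x$, $z$, and $\mu$ refer to $S$.
  We show that the second difference of $g^O$ is nonpositive.
  Adding elements never decreases $z$, so all the terms containing $\psi$ vanish when $z\ge3k$.
  When $z<3k$, Lemma~\ref{lem:smooth} applies to $Q$.

  \medskip\noindent
  \emph{Case 1: $e,e'\notin O$, or $|(S+e+e')\cap O|\le s$.}
  Each of the two elements increases $z$ by one and leaves $\mu$ unchanged.
  Let $J''$ be the corresponding second difference of $J$.
  The second difference of $g^O$ is
  \begin{multline*}
    -\mu\bigl(q(z)-q(z+1)\bigr)+\beta\Bigl(\psi(z+2)J''+\Delta\psi(z+1)\bigl(J_S(e)+J_S(e')\bigr)\\
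    +\bigl(\Delta\psi(z+1)-\Delta\psi(z)\bigr)J(S)\Bigr).
  \end{multline*}
  This is nonpositive if $z\ge3k$.
  If $z<3k$, then
  \[
    |J(S)|=O(\mu k^2),\qquad|J_S(e)|,|J_S(e')|=O(\mu k),\qquad J''\le2\mu.
  \]
  For $e,e'\notin O$, these bounds follow from Lemma~\ref{lem:smooth} and $|O\setminus S|=k-x\le\mu k$.
  For $|(S+e+e')\cap O|\le s$, they follow from $\mu=1$ and the formula $J(S)=\conf(S)+H(Q)$, which holds on all four sets involved.
  By Lemma~\ref{lem:base}, the second difference is at most $\mu(-\Omega(1)+O(\gamma))/k^2\le0$.

  \medskip
  For the other cases, note that if $x\ge s$, then adding $o\in O\setminus S$ leaves $z$ unchanged and decreases $\mu$ by $1/(k-s)$.
  Thus,
  \begin{align}
    g^O_S(o)=\frac{r(z)-\beta\psi(z)D(Q)}{k-s}+\beta\psi(z)\,\conf(Q,\set o)\qquad\text{if }x\ge s.
    \label{eq:marginal}
  \end{align}

  \noindent
  \emph{Case 2: $e\in O$, $e'\notin O$, and $x\ge s$.}
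  Adding $e'$ replaces $z$ with $z+1$ and $Q$ with $Q+e'$ in~\eqref{eq:marginal}.
  The term $r(z)/(k-s)$ decreases by $q(z)/(k-s)\ge0$, which suffices if $z\ge3k$.
  If $z<3k$, this decrease is $\Omega(1/k^2)$.
  Meanwhile, $\psi(z)D(Q)$ changes by $O(k)$ and $\psi(z)\conf(Q,\set e)$ changes by $O(1)$.
  These changes contribute $O(\gamma/k^2)$, so the second difference is nonpositive.

  \medskip\noindent
  \emph{Case 3: $e,e'\in O$ and $x\ge s$.}
  Adding $e'$ does not affect~\eqref{eq:marginal}, so the second difference is zero.

  \medskip\noindent
  \emph{Case 4: $e,e'\in O$ and $x=s-1$.}
  Here,
  \begin{align*}
    g^O_S(e)&=q(z)+\beta\,\Delta\psi(z)J(S)+\beta\psi(z+1)\conf(Q,\set e),\\
    g^O_{S+e'}(e)&=\frac{r(z+1)-\beta\psi(z+1)D(Q)}{k-s}+\beta\psi(z+1)\conf(Q,\set e).
  \end{align*}
  Since $(k-s)q(z)-r(z+1)=(\kappa h_z-1)r(z)$, we have to show that
  \begin{align}
    (\kappa h_z-1)r(z)+\beta\psi(z+1)D(Q)+(k-s)\beta\,\Delta\psi(z)J(S)\ge0.
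    \label{eq:junction}
  \end{align}
  The middle term is always nonnegative.
  The first term can be negative only if $k/2\le z<k$, and the last term can be nonzero only if $2k\le z<3k$.

  If $k/2\le z<k$, the first term is at least $-\theta/2$.
  We have $|Q|=z-s+1\ge k/4$, so by Lemma~\ref{lem:conflicts} the middle term is at least $\beta dk/8=\theta/2$.
  If $2k\le z<3k$, the first term is at least $r(z)/4=\Omega(1)$, and the last term has absolute value $O(\gamma)$.
  Hence, \eqref{eq:junction} holds.

  \medskip
  Up to exchanging $e$ and $e'$, the four cases are exhaustive.
  We fix $\gamma$ small enough for Cases 1, 2, and~4.
\end{proof}

\subsection{Hiding the optimum}

We choose $O$ at random as follows.
Draw independent uniform permutations $\pi_1,\ldots,\pi_d$ of $[k]$.
For $j\in[k]$, the $j$-th element of $O$ has the word $(\pi_1(j),\ldots,\pi_d(j))$ and an independent uniform copy number.

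\begin{lemma}\label{lem:hiding}
  For every fixed $S\subseteq E$, we have $\Pr[g^O(S)\ne g^*(S)]\le\exp(-\Omega(kd^2))$.
\end{lemma}
\begin{proof}
  If $|S|>5k^2$, both values are $1$.
  So let $|S|\le5k^2$.
  Because of the copy numbers, any $s+1$ given elements all lie in $O$ with probability at most $2^{-kd(s+1)}$.
  Therefore
  \[
    \Pr[|S\cap O|>s]\le(5k^22^{-kd})^{s+1}=\exp(-\Omega(kd^2)).
  \]
  By~\eqref{eq:agree} and $R(S\setminus O)\le R(S)$, it remains to bound $\Pr[R(S)\ge t]$ when $|S|<3k$.

  If $R(S)\ge t$, then there are $t$ triples $(e,i',i)$ with $e\in S$ and $i'<i$ such that the cells $(i,e_i)$ are distinct and each has the same owner as the corresponding cell $(i',e_{i'})$.
  There are at most $2kd^2$ triples to choose from.
  Fix $t$ of them with distinct cells $(i,e_i)$, and reveal $\pi_1,\ldots,\pi_d$ in this order.
  Given the earlier permutations, each triple $(e,i',i)$ prescribes the value $\pi_i^{-1}(e_i)$.
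  Thus, all $t$ conditions hold with probability at most $(k-t)^{-t}$.
  By the union bound,
  \[
    \Pr[R(S)\ge t]\le\binom{2kd^2}{t}(k-t)^{-t}\le\Bigl(\frac{128\,\ee\,d^2}{k-t}\Bigr)^t=\exp(-\Omega(k\ln k)),
  \]
  and $\ln k\ge d^2$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{the:lower}]
  Let $p=\exp(-\Omega(kd^2))$ be the bound in Lemma~\ref{lem:hiding}.
  Since $\ln n=\Theta(kd)$ and $d=\Theta(\sqrt{\log\log n})$, we have $1/(kp)=n^{\Omega(\sqrt{\log\log n})}$.

  Consider an algorithm that knows $a$ and $b$ and makes at most $1/(kp)-1$ queries to $g^O$.
  Fix its random bits, and run it with answers taken from $g^*$.
  Its queries and its output are then independent of $O$.
  With probability at least $1-1/k$, the functions $g^O$ and $g^*$ agree on all these sets, and the run on $g^O$ is identical.
  Hence, the output $S$ on $g^O$ satisfies $g^O(S)=g^*(S)$ with probability at least $1-1/k$.
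  Call this event $\mathcal E$.

  For (ii), maximize $g^O$ subject to $a(S)=b$.
  The optimal value is $1$.
  On $\mathcal E$, the output is a tiling of value $1-r(k)$.
  The expected difference between the optimal value and the value of the output is therefore at least
  \begin{align}
    \Bigl(1-\frac1k\Bigr)r(k)\ge\frac{1+8s/k}{\ee}-\frac1k>\frac1\ee.
    \label{eq:loss}
  \end{align}
  So the ratio is below $1-1/\ee$ for some $O$.

  For (i), let $f(S)=a(S)+g^O(S)$ and $w(e)=a(e)/b$.
  A query to $f$ is equivalent to a query to $g^O$.
  The set $O$ is optimal, with $f(O)=b+1$.
  A feasible set that is not a tiling has $a(S)\le b-1$, so it loses at least $1\ge r(k)$.
  On $\mathcal E$, a tiling loses $r(k)$.
  Thus, the expected loss is again bounded below by~\eqref{eq:loss}.

  On the other hand, Lemma~\ref{lem:submodular} gives $f_{E-e}(e)=a(e)$ and $f(e)=a(e)+1/\kappa$.
  Hence, $c_f$ is the same for all $O$, and $c_f\le1/(\kappa A)$.
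  Using $b+1\le(k+1)A$ and $b+1\le n/k$, we see that the ratio in (i) permits an expected loss of only
  \[
    \Bigl(\frac{c_f}{\ee}+\frac1n\Bigr)(b+1)\le\frac{k+1}{\ee\,\kappa}+\frac1k\le\frac{1+2s/k}{\ee}+\frac1k.
  \]
  This is smaller than $(1+8s/k)/\ee-1/k$ because $6s/\ee>2$.
  So the algorithm misses the ratio in (i) for some $O$.
\end{proof}

\section{The Budget Allocation Problem}\label{sec:applications}

We finish by applying our algorithms to budget allocation~\cite{Alon,Soma}.
An instance has a set $I$ of media channels and a set $C$ of customers, and customer $j$ can be reached through the channels in $\Gamma(j)\subseteq I$.
Channel $i$ offers $n_i$ advertising slots, each of cost $w(i)$; we assume that the numbers $n_i$ are polynomially bounded.
Each purchased slot of channel $i$ activates each customer it reaches independently with probability $p_i$.
Let $E_i$ be the set of slots of channel $i$, and let $E=\bigcup_iE_i$.
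If we purchase $S\subseteq E$, the expected number of activated customers is
\[
  f(S)=\sum_{j\in C}\Bigl(1-\prod_{i\in\Gamma(j)}(1-p_i)^{|S\cap E_i|}\Bigr).
\]
Define
\[
  \bar c=\min\Bigl\{1,\ \max_{j\in C}\sum_{i\in\Gamma(j)}n_ip_i\Bigr\}.
\]
The curvature estimate below is a simplified form of the one in~\cite{Yoshida}.

\begin{lemma}\label{lem:ba}
  The function $f$ is a coverage function, and $c_f\le\bar c$.
\end{lemma}
\begin{proof}
  Let $Z_j\subseteq E$ be the random set of slots that would activate customer $j$.
  Then
  \[
    f(S)=\sum_{j\in C}\sum_{Z\subseteq E}\Pr[Z_j=Z]\cdot\min\set{1,|S\cap Z|},
  \]
  which is a coverage function.
  For $e\in E$, we have $f(e)=\sum_j\Pr[e\in Z_j]$ and $f_{E-e}(e)=\sum_j\Pr[Z_j=\set e]$.
  By independence and the union bound, $\Pr[Z_j=\set e]\ge(1-\bar c)\Pr[e\in Z_j]$.
\end{proof}

This representation has exponentially many terms, but our algorithms need only the values of $f$.
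Theorems~\ref{the:exact} and~\ref{the:curvature} now give the following.

\begin{corollary}
  Fix $\delta>0$.
  The budget allocation problem can be approximated within $1-(1/\ee+\delta)\bar c-\epsilon$ in time polynomial in the input size and $1/\epsilon$.
  If we add any fixed number of linear equations or inequalities with polynomially bounded integer coefficients, such as exact or minimum spending requirements for groups of channels, then it can be approximated within $1-1/\ee-\delta$ in polynomial time without violating any constraint.
\end{corollary}

\end{document}
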